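\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{The octonionic Coulomb gauge without small torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence results for the Coulomb gauge in non-associative gauge
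theory with no smallness assumption on the torsion. For the loop of unit
octonions, every connection over a closed manifold of dimension
$3\leq n\leq 7$ has infinitely many Coulomb gauges. They are smooth if
$n\leq 6$ and have finitely many singular points if $n=7$. The main
application is to $G_2$-geometry. In every conformal class on a closed spin
$7$-manifold, each metric outside a set of infinite codimension is induced by
infinitely many smooth $G_2$-structures with divergence-free torsion. We also
show that, for any compact loop and a fixed connection, torsion that is small
in $L^1$ can be gauged away completely.
\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this paper is to remove the small torsion hypothesis from
Grigorian's existence theorem for the Coulomb gauge \cite{GCoulomb} in its
motivating case, that of the unit octonions. The setting of \cite{GCoulomb}
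consists of the following data.

\begin{enumerate}
\item A compact smooth loop $\mathbb{L}$, with tangent algebra $\mathfrak{l}$
and a Lie group $\Psi$ of pseudoautomorphisms.

\item A principal $\Psi$-bundle $\mathcal{P}$ with a smooth connection
$\omega$ over a closed Riemannian $n$-manifold $(M,g)$, which we take to be
connected. The associated bundles $\mathcal{Q}$ and $\mathcal{Q}'$ have fiber
$\mathbb{L}$, with the full and the partial action of $\Psi$, and the
associated bundle $\mathcal{A}$ has fiber $\mathfrak{l}$.

\item A section $s$ of $\mathcal{Q}$, and its torsion
$T^{(s,\omega)}\in\Omega^1(\mathcal{A})$, which is the right quotient of
$d^\omega s$ by $s$.
\end{enumerate}

Sections $A$ of $\mathcal{Q}'$ act by the loop gauge transformations
$s\mapsto As$, and any two sections of $\mathcal{Q}$ are related in this way.
We call $s$ a \emph{Coulomb section} if $(d^\omega)^*T^{(s,\omega)}=0$. The
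main theorem of \cite{GCoulomb} says that if $\omega$ is fixed, $kr>n$, and
$T^{(s,\omega)}$ is small enough in $W^{k-1,r}$, then some $A\in W^{k,r}$
makes $As$ a Coulomb section. The new torsion is bounded in terms of the old
one, and $A$ is smooth if $(k-1)r\geq n$.

For the unit octonions $U\mathbb{O}$ we have $\Psi=\Spin(7)$. If
$\mathcal{P}$ is a spin structure on a $7$-manifold and $\omega$ is the
Levi-Civita connection, then sections of $\mathcal{Q}$ are unit spinors and
define $G_2$-structures with metric $g$. The Coulomb condition becomes
$\Div T=0$, which is the Euler--Lagrange equation of
$\E(s)=\int_M|T|^2$ \cite{GOcto}. The basic question is which metrics are
induced by a smooth $G_2$-structure with divergence-free torsion.

This question has mostly been approached through the gradient flow of $\E$
\cite{Bag,DGK,GFlow,LSE,FLMS,FL}. The convergence theorems for this flow
assume that the torsion, the energy or an entropy is small, and the flow can
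become singular in finite time \cite{FLMS}. Minimization needs no smallness,
but the regularity theory for harmonic maps into $S^7$
\cite{SU1,SU2,LW,Li1} gives smoothness only up to dimension $6$. This is
sharp, because the map $x\mapsto(x/|x|,0)$ from $\R^7$ to $S^7$ minimizes
energy \cite{SU2}.

Our first result holds for every connection. Call a section \emph{conical} if
it is smooth outside a finite, possibly empty, set $\Sigma$ and satisfies
$|T|\leq C/\operatorname{dist}(\cdot,\Sigma)$ near $\Sigma$. The smallest
such set is denoted by $\Sigma(s)$.

\begin{thmalpha}\label{thmA}
Let $\mathbb{L}=U\mathbb{O}$ and $3\leq n\leq 7$, and let $\omega$ be any
smooth connection on $\mathcal{P}$. Then there are Coulomb sections
$s_0,s_1,s_2,\dots$ such that $s_0$ minimizes $\E$ and $\E(s_k)\to\infty$.
They are smooth if $n\leq 6$ and conical if $n=7$. In particular, for every
smooth section $s$, the gauge transformation $A=s_0/s$ satisfies
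\[
(d^\omega)^*T^{(As,\omega)}=0,\qquad
\|T^{(As,\omega)}\|_{L^2}\leq\|T^{(s,\omega)}\|_{L^2}.
\]
\end{thmalpha}

The main result removes the singularities in the case of $G_2$-structures.
Codimension in $C^\infty(M)$ is defined in the Appendix. A set of infinite
codimension is meagre, and for every $d$ it is avoided altogether by a generic
$d$-parameter family of functions.

\begin{thmalpha}\label{thmB}
Let $(M,g)$ be any closed Riemannian spin $7$-manifold.
\begin{enumerate}
\item There is a set $\mathcal{B}\subset C^\infty(M)$ of infinite codimension
such that, for every $u\notin\mathcal{B}$, the metric $e^{2u}g$ is induced by
infinitely many smooth $G_2$-structures with $\Div T=0$. Their energies are
unbounded.
\item For every $k$, the metrics induced by at least $k$ smooth
$G_2$-structures with $\Div T=0$ contain an open dense subset of the space of
all metrics on $M$, in the $C^\infty$ topology.
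\end{enumerate}
\end{thmalpha}

We do not know whether $\mathcal{B}$ can be taken to be empty. For metrics in
this exceptional set we obtain only the conical solutions of
Theorem~\ref{thmA}.

The last result is elementary. It strengthens the theorem of \cite{GCoulomb}
for all compact loops and in all dimensions. It also shows that, for a fixed
connection, sufficiently small torsion occurs only when a torsion-free section
exists. For $H$-structures and the $L^\infty$ norm, a result of this kind was
obtained with the flow in \cite{FLMS}.

\begin{thmalpha}\label{thmC}
Let $\mathbb{L}$ be any compact smooth loop and fix $\omega$. There is
$\delta>0$ such that, if $s$ is smooth and $\|T^{(s,\omega)}\|_{L^1}<\delta$,
then $T^{(As,\omega)}=0$ for a smooth section $A$ of $\mathcal{Q}'$.
\end{thmalpha}

The proofs owe much to work on harmonic maps. For Theorem~\ref{thmA} we adapt
the Ginzburg--Landau min-max method of Karpukhin and Stern \cite{KS}, and use
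the capacity argument of Hong and Wang \cite{HW} and the regularity theorem of
Lin and Wang \cite{LW} and X.~Li \cite{Li1}. The statement about $s_0$ alone
is essentially a consequence of \cite{SU1,Li1}. What we add is a construction
of odd families of unit sections with any number of parameters.

The closest predecessor of Theorem~\ref{thmB} is X.~Li's theorem \cite{Li2}
that stable stationary harmonic maps from a $7$-dimensional domain to $S^k$,
$k\geq7$, are smooth for generic boundary data. We take from \cite{Li2}, and
from the earlier work of White \cite{White}, Y.~Li and Wang \cite{LiWang}, and
Carlotto, Y.~Li and Wang \cite{CLW}, the principle that a singular point
lowers the Fredholm index of the Jacobi operator; see also \cite{GL}. Here,
however, there is no boundary, and the connection cannot be varied
independently of the metric. The main new step is to show that a single
conformal factor reaches the whole cokernel, for any finite number of
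solutions at once. Each singular point of each solution then costs one
codimension, and Theorem~\ref{thmA} supplies infinitely many solutions.

The paper is organized as follows. Section~\ref{secOcto} contains the algebra
behind the transversality argument. Section~\ref{secMaps} collects what we
need about maps into $U\mathbb{O}$. In Section~\ref{secGauge} we pass to
bundles and prove Theorems~\ref{thmC} and~\ref{thmA}. In Section~\ref{secG2}
we specialize to $G_2$-structures and prove Theorem~\ref{thmB}. The Appendix
contains the definition of codimension and two quoted theorems.

\section{Unit octonions}\label{secOcto}

We identify $U\mathbb{O}$ with the unit sphere $S^7$ in the spin
representation $\R^8$, and $\mathfrak{l}$ with $\R^7$. Clifford multiplication
by $\xi\in\R^7$ is skew-adjoint, with square $-|\xi|^2$. For $s\in S^7$, the
map $\xi\mapsto\xi\cdot s$ is an isometry onto $s^\perp$, and the $G_2$ form
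$\varphi$ of $s$ is given by
\[
e_i\cdot e_j\cdot s=\varphi_{ijk}\,e_k\cdot s-\delta_{ij}s,
\qquad \varphi_{ijk}\varphi_{ijl}=6\delta_{kl}.
\]
Repeated frame indices are summed.

Let $\mathbf{1}$ be the $7\times7$ identity matrix and
$\iota=\mathbf{1}/\sqrt7$. Let $N_s$ be the sum of the traceless symmetric
matrices and the stabilizer algebra $\mathfrak{g}_2(s)\subset\mathfrak{so}(7)$,
and let $\pi_s$ be the orthogonal projection onto $N_s$. A matrix $T$
decomposes orthogonally as
\begin{equation}\label{decomp}
T=a\iota+b+T_7,\qquad b=\pi_sT,\qquad
(T_7)_{ij}=\tfrac16\varphi_{ijk}V_k,\qquad V_k=T_{ij}\varphi_{ijk}.
\end{equation}
Define
\[
P_sT=6b-a\iota,\qquad q(s,T)=6|b|^2-a^2.
\]

\begin{lemma}\label{lemP}
Let $Z_i=T_{ij}e_j\cdot s$ and $D=e_i\cdot Z_i$. Then $q=6|T|^2-|D|^2$, and
the component of $6Z_i+e_i\cdot D$ orthogonal to $s$ is
$(P_sT)_{ij}e_j\cdot s$.
\end{lemma}

\begin{proof}
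We have $D=V\cdot s-(\tr T)s$. Hence $|D|^2=6|T_7|^2+7a^2$ and
$\la e_i\cdot D,e_j\cdot s\ra=-6(T_7)_{ij}-7a\iota_{ij}$.
\end{proof}

For a symmetric matrix $h$, let $X_h$ be the vector field on
$S^7\times\R^{7\times7}$ given by
\[
\dot s=0,\qquad \dot T=h\,(P_sT),
\]
where the product is the matrix product. Let $\mathcal{O}$ be the linear span
of the polynomials $X_{h_1}\cdots X_{h_l}q$, $l\geq0$. Although $q$ is a
single function, its derivatives along these fields detect every variation of
$s$, even at several points at once.

\begin{lemma}\label{lemSep}
Let $z_\alpha=(s_\alpha,T_\alpha)$, $1\leq\alpha\leq k$, be points such that
the $s_\alpha$ are distinct up to sign, and let
$\dot z_\alpha=(w_\alpha,\dot T_\alpha)$ be tangent vectors at these points.
Suppose that $\sum_\alpha dQ(\dot z_\alpha)=0$ for all $Q\in\mathcal{O}$. Then
$w_\alpha=0$ for each $\alpha$ with $P_{s_\alpha}T_\alpha\neq0$.
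\end{lemma}

\begin{proof}
On functions of $(s,a,b)$, the field $X_h$ differentiates along the linear
vector field of the endomorphism $L_h$ of $\R\iota\oplus N_s$ obtained by
projecting $h(6b-a\iota)$ to this space. So $\mathcal{O}$ is invariant under
the real Lie algebra $\mathfrak{k}$ of $s$-dependent endomorphisms generated
by the $L_h$. For a constant matrix $B$, put
\[
U_B(a,b)=(0,a\,\pi_sB),\qquad U_B^*(a,b)=(\la B,b\ra,0).
\]
Then $L_{\mathbf 1}(a,b)=(-a,6b)$, and for traceless symmetric $h$,
\[
L_h=-\tfrac{1}{\sqrt7}U_h+\tfrac{6}{\sqrt7}U_h^*+6K_h,
\qquad K_h(a,b)=(0,\pi_s(hb)).
\]
The three terms are eigenvectors of $[L_{\mathbf 1},\cdot\,]$ with eigenvalues
$7,-7,0$, so each of them lies in $\mathfrak{k}$. If $h'$ is also traceless
and symmetric, then $[K_h,U_{h'}]=U_{hh'}$ and $[U_{h'}^*,K_h]=U_{hh'}^*$. The
matrices $\mathbf 1$, $h$ and $hh'$ span $\R^{7\times7}$, and
$U_{\mathbf 1}=U^*_{\mathbf 1}=0$. Hence $U_B,U_B^*\in\mathfrak{k}$ for every
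$B$.

Since $X_{\mathbf 1}q-12q=14a^2$, we have $a^2\in\mathcal{O}$. Suppose
$p(s)a^2\in\mathcal{O}$. Differentiating along $U_B^*$, and then along either
$U_{B'}$ or $U_B^*$, we find
\[
p(s)\la B,\pi_sB'\ra a^2\in\mathcal{O},\qquad
p(s)\la B,b\ra^2\in\mathcal{O}.
\]
By induction, $\mathcal{O}$ contains $p(s)(a^2+|b|^2)$ for every polynomial
$p$ in the matrix entries of $\pi_s$.

The projection $\pi_s$ determines $\mathfrak{g}_2(s)$, whose common kernel in
$\R^8$ is $\R s$. The map $s\mapsto\pi_s$ is $\Spin(7)$-equivariant and so has
constant rank. It therefore embeds $S^7/\{\pm1\}$. Fix $\alpha$. If
$w_\alpha\neq0$, polynomial interpolation gives a $p$ such that
$p(s_\alpha)=0$ and $dp(w_\alpha)=1$, while $p$ and $dp$ vanish at the other
points. The hypothesis for $Q=p(s)(a^2+|b|^2)$ then says that $a$ and $b$
vanish at $z_\alpha$.
\end{proof}

\section{Loop-valued maps}\label{secMaps}

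The results of this section are known. We include short proofs of the
particular cases that we need. The second variation of energy at a harmonic
map $\phi$ into $S^7$ is
\[
I_\phi(w)=\int|dw|^2-|d\phi|^2|w|^2,\qquad w\perp\phi.
\]
We write $J_\phi$ for the associated self-adjoint operator. The map is
\emph{stable} if $I_\phi\geq0$ on bounded, compactly supported $W^{1,2}$
fields. A weakly harmonic map is \emph{stationary} if it is also critical for
variations of the domain. For $c\in\R^8$ put $\phi_c=\la\phi,c\ra$.

\begin{theorem}[Lin--Wang \cite{LW}, Li \cite{Li1}]\label{thmReg}
A stable stationary harmonic map from an open subset of $\R^n$ to $S^7$ is
smooth if $n\leq6$. If $n=7$, its singular set has Hausdorff dimension zero.
\end{theorem}

\begin{proof}
By dimension reduction \cite{HW,LW}, one has to exclude nonconstant stable
maps on $\R^n$, $n\leq6$, which are homogeneous of degree zero and smooth away
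from the origin. For $n\leq5$ this is done in \cite{LW}. For $n=6$ we
reproduce Li's argument.

The restriction $\phi:S^5\to S^7$ satisfies $I_\phi(w)\geq-4\int|w|^2$
\cite{SU2}. Normalize the volume of $S^5$ to be $1$, and let $\bar\phi$ be the
mean of $\phi$. Put $E=\int|d\phi|^2$ and $v=\int|\phi-\bar\phi|^2$, and define
$E_c,v_c$ in the same way from $\phi_c$. For a unit vector $c$, take
\[
w=c-\phi_c\phi-\big(\la\bar\phi,\phi\ra c-\phi_c\bar\phi\big).
\]
The bracket is an infinitesimal rotation of $\phi$, so it lies in the kernel
of $J_\phi$. Its squared norm is at most $|\bar\phi|^2-\la\bar\phi,c\ra^2$.
Using $\int|d\phi|^2\phi_c^2=E_c$, we get $I_\phi(w)=3E_c-E$ and
$\int|w|^2\leq v-v_c$. Thus
\begin{equation}\label{Liineq}
3E_c-4v_c\geq E-4v.
\end{equation}
Put $x=E-5v$. Summing over a basis of $\R^8$ gives $x\leq\frac35v$.

The first spherical harmonics on $S^5$ form a $6$-dimensional space, so there
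is a $2$-plane of vectors $c$ for which $\phi_c$ is orthogonal to them. Let
$E',v'$ be the sums of $E_c,v_c$ over an orthonormal basis of this plane. Then
$E'\geq12v'$ and $E-E'\geq5(v-v')$, so $E'\leq5v'+x$ and $7v'\leq x$. By
\eqref{Liineq}, $2v+2x\leq3E'-4v'\leq11v'+3x$. Hence
$2v\leq\frac{18}{7}x\leq\frac{54}{35}v$, and $v=0$.
\end{proof}

\begin{lemma}[{\cite[Theorem 1.3]{Li1}}]\label{lemLink}
If $\phi:S^6\to S^7$ is smooth, harmonic and nonconstant, then $J_\phi$ has at
least $8$ negative eigenvalues, counted with multiplicity.
\end{lemma}

\begin{proof}
Extend $\phi$ homogeneously to $\R^7\setminus\{0\}$. For $\xi\in\R^7$, the
derivative $\partial_\xi\phi$ is a Jacobi field of degree $-1$, so it restricts
to an eigensection with eigenvalue $-4$. It is nonzero for $\xi\neq0$, since
otherwise $\phi(x)=\lim_{t\to\infty}\phi(x+t\xi)=\phi(\xi)$ for all
$x\notin\R\xi$. This gives seven negative eigenvalues, as in \cite{ElS}.

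For the eighth we use the test fields of \cite{SU2,LW}. Let $f=|d\phi|$. Each
component of $\nabla d\phi$ is symmetric and traceless, which gives the Kato
inequality $|\nabla d\phi|^2\geq\frac65|df|^2$. The Bochner formula gives
$\frac12\Delta f^2\geq|\nabla d\phi|^2+5f^2-\frac56f^4$. Hence
$\int\frac{36}{5}|df|^2-5f^4\leq-30\int f^2$. Put $w_c=f(c-\phi_c\phi)$ and sum
over an orthonormal basis of $\R^8$:
\[
\sum_cI_\phi(w_c)=\int7|df|^2-5f^4\leq-30\int f^2
=-\frac{30}{7}\sum_c\int|w_c|^2.
\]
So the lowest eigenvalue is at most $-30/7<-4$.
\end{proof}

The next lemma is a case of Simon's uniqueness theorem \cite{Simon}. We deduce
it from his gradient inequality, with a Lyapunov function of the type used in
\cite{HJ}.

\begin{lemma}\label{lemTangent}
Let $s$ be a smooth map from a punctured ball in $\R^7$ to $S^7$. Suppose that
$|x|^l|\partial^ls|$ is bounded for every $l$, and that
$\Delta s+|ds|^2s=O(|x|^{-1})$. Then, as $r\to0$, the maps $s(r\,\cdot)$
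converge in $C^\infty_{\rm loc}(\R^7\setminus\{0\})$ to the homogeneous
extension of a harmonic map $\phi:S^6\to S^7$.
\end{lemma}

\begin{proof}
Regard $s$ as a path of maps $S^6\to S^7$ with parameter $t=-\log|x|$. Let
$E(t)=\frac12\int_{S^6}|ds(t)|^2$, and let $\tau$ be the tension field of
$s(t)$. Norms and inner products are those of $L^2(S^6)$. The equation reads
\[
\ddot s+|\dot s|^2s=5\dot s-\tau+O(e^{-t}).
\]
Also $\dot E=-(\tau,\dot s)$ and
$(\dot\tau,\dot s)=-I_{s(t)}(\dot s)\leq C\|\dot s\|^2$. Therefore, for small
$\delta>0$ and large $K$, the bounded function
\[
H=E-\tfrac12\|\dot s\|^2+\delta(\tau,\dot s)+Ke^{-2t}
\]
satisfies $\dot H\leq-c\chi^2$, where $\chi=\|\dot s\|+\|\tau\|+e^{-t}$ and
$c>0$. So $H$ decreases to a limit $H_\infty$. As $\chi$ is Lipschitz and
square integrable, $\chi\to0$.

The limit points of $s(t)$ thus form a compact set of harmonic maps of energy
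$H_\infty$. Near each of them the {\L}ojasiewicz--Simon inequality
\cite{Simon} gives $|E-H_\infty|^{1-\theta}\leq C\|\tau\|$ with
$0<\theta\leq\frac12$. By compactness, one choice of $\theta$ and $C$ works for
all large $t$. Hence $(H-H_\infty)^{1-\theta}\leq C\chi$, and so
$-\frac{d}{dt}(H-H_\infty)^\theta\geq c'\chi$. It follows that $\|\dot s\|$ is
integrable and $s(t)$ converges in $L^2$. The derivative bounds make the
convergence smooth.
\end{proof}

\section{Gauge theory}\label{secGauge}

We first deal with small torsion, for an arbitrary compact loop.

\begin{proof}[Proof of Theorem~\ref{thmC}]
If the infimum of $\|T^{(s,\omega)}\|_{L^1}$ over smooth sections is positive,
take $\delta$ to be smaller than it. Otherwise choose smooth sections $s_j$
whose torsion tends to zero in $L^1$. Embed the compact manifold $\mathcal{Q}$
in a Euclidean space. For $y\in\mathcal{Q}_x$, let
$H_y:T_xM\to T_y\mathcal{Q}$ be the horizontal lift, which is smooth in $y$.
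By compactness,
\[
|ds_j-H_{s_j}|=|d^\omega s_j|\leq C|T^{(s_j,\omega)}|.
\]
So $s_j$ is bounded in $W^{1,1}$, and a subsequence converges in $L^1$ and
almost everywhere to a section $s_\infty$ with $ds_\infty=H_{s_\infty}$ in the
sense of distributions. This equation shows that $s_\infty$ is Lipschitz, and
then inductively that it is smooth. It is torsion-free, and we take
$A=s_\infty/s$.
\end{proof}

From now on $\mathbb{L}=U\mathbb{O}$ and $3\leq n\leq7$. Then $\mathcal{Q}$ is
the unit sphere bundle of $\mathcal{S}=\mathcal{P}\times_{\Spin(7)}\R^8$. Write
$\nabla=d^\omega$ and $\Delta=-\nabla^*\nabla$. Differentiating
$\nabla s=T\cdot s$ gives $\Delta s=-((d^\omega)^*T)\cdot s-|T|^2s$. Thus
$\E(s)=\int|\nabla s|^2$, and the Coulomb condition is the Euler--Lagrange
equation
\begin{equation}\label{coulomb}
\Delta s+|\nabla s|^2s=0.
\end{equation}
For a section $\psi$ of $\mathcal{S}$ we put $\hat\psi=\psi/|\psi|$ where
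$\psi\neq0$.

For $k\geq8$, the Borsuk--Ulam theorem rules out odd continuous maps from
$S^k$ to the continuous sections of $\mathcal{Q}$. For Sobolev sections there
is no such obstruction.

\begin{lemma}\label{lemSweep}
For every $k\geq0$ there is an odd continuous map
$\gamma:S^k\to W^{1,2}(\mathcal{Q})$.
\end{lemma}

\begin{proof}
Choose smooth sections $v_0,\dots,v_k$ of $\mathcal{S}$, and put
$v_\xi=\sum\xi_iv_i$ for $\xi\in S^k$. For a generic choice, the section
$(\xi,x_0,\dots,x_k)\mapsto(v_\xi(x_0),\dots,v_\xi(x_k))$, defined for distinct
points $x_i$, is transverse to zero. Since $k+n(k+1)<8(k+1)$, it has no zeros.
So each $v_\xi$ vanishes at no more than $k$ points.

Replace $S^k$ by the polyhedron $\sum|\xi_i|=1$, and let $\eta>0$. By
compactness, it has an antipodally symmetric triangulation so fine that, for
each closed simplex $\sigma$, the zeros of all $v_\xi$ with $\xi\in\sigma$ lie
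in $k$ balls of radius $\eta$. Two intersecting balls lie in a ball whose
radius is the sum of their radii. By induction on $\dim\sigma$, we can
therefore choose finite disjoint unions of closed balls
$B_\sigma=B_{-\sigma}$, of total radius at most $C(k)\eta$, such that the
interior of $B_\sigma$ contains these zeros and contains $B_{\sigma'}$ for
every proper face $\sigma'$. Take $C(k)\eta$ below the injectivity radius.
Identify each ball with the unit ball by scaled normal coordinates, and
trivialize $\mathcal{S}$ orthonormally over it, making the same choices for
$\sigma$ and $-\sigma$.

We define $\gamma$ by induction over the skeleta, so that
$\gamma(\xi)=\hat v_\xi$ outside $B_\sigma$ for $\xi\in\sigma$. At a vertex
$\xi$, put $\gamma(\xi)(x)=\hat v_\xi(x/|x|)$ in each ball. Suppose $\gamma$ is
defined on $\partial\sigma$. Let $\xi^0$ be the barycenter of $\sigma$, and for
$\xi'\in\partial\sigma$ write $\xi(t)=(1-t)\xi^0+t\xi'$. In each ball of
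$B_\sigma$ put
\[
\gamma(\xi(t))(x)=
\begin{cases}
\gamma(\xi')(x/t), & |x|<t,\\
\hat v_{\xi(t/|x|)}(x/|x|), & t\leq|x|\leq1.
\end{cases}
\]
The two expressions agree on $|x|=t$, and the second equals $\hat v_{\xi(t)}$
on $|x|=1$. The first has energy $O(t^{n-2})$. The gradient of the second is
bounded by $C/|x|$, which lies in $L^2$ because $n\geq3$. So the extension is
continuous in $W^{1,2}$, including at $t=0$, where it does not depend on
$\xi'$. It is odd by construction.
\end{proof}

To use results about harmonic maps, we lift sections to $\mathcal{P}$. Give
$\mathcal{P}$ the metric determined by $g$, $\omega$ and a bi-invariant metric
on $\Spin(7)$. Its fibers are totally geodesic. A section $\psi$ corresponds
to an equivariant map $\tilde\psi:\mathcal{P}\to\R^8$. Under this
correspondence, $|d\tilde\psi|^2$ is $|\nabla\psi|^2+\kappa|\psi|^2$ and
$\Delta\tilde\psi$ is $\Delta\psi-\kappa\psi$, where $\kappa>0$ is the Casimir
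constant of $\R^8$. In particular, solutions of \eqref{coulomb} lift to
harmonic maps.

Fix a smooth function $G$ on $[0,\infty)$ which is constant near $0$,
nonincreasing on $[0,1]$, and equal to $(1-t)^2$ for $t\geq\frac12$. On
$W^{1,2}(\mathcal{S})$ define
\[
\E_\eps(\psi)=\int_Me_\eps,\qquad
e_\eps=|\nabla\psi|^2+\kappa|\psi|^2+2\eps^{-2}G(|\psi|).
\]
Its critical points are smooth and satisfy
\begin{equation}\label{GL}
-\Delta\psi=\lambda\psi,\qquad
\lambda=-\kappa-\eps^{-2}G'(|\psi|)/|\psi|.
\end{equation}
The maximum principle gives $|\psi|\leq1$. Hence
$-\kappa\leq\lambda\leq C\eps^{-2}$ and $|\nabla\psi|\leq C/\eps$ for
$\eps\leq1$.

The lift $\tilde\psi$ solves the ordinary Ginzburg--Landau equation on
$\mathcal{P}$. The monotonicity formula and the small energy estimate for that
equation \cite{CS} (see also \cite{LWbook,KS}) descend to $M$, because $e_\eps$
is constant on the fibers. They give positive constants $r_0,\eta,c,C$ such
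that, for $r\leq r_0$ and small $\eps$,
\begin{gather}
r^{2-n}\int_{B_r(x)}e_\eps
+\int_0^{r_0}t^{1-n}\int_{B_t(x)}\eps^{-2}G(|\psi|)\,dt
\leq C\E_\eps(\psi),\label{mono}\\
r^{2-n}\int_{B_r(x)}e_\eps<\eta\quad\Longrightarrow\quad
e_\eps\leq Cr^{-2}\ \text{ on }B_{cr}(x).\label{epsreg}
\end{gather}
Both statements hold, without the potential term, for a section of
$\mathcal{Q}$ whose lift is a stationary harmonic map, and then
\eqref{epsreg} includes smoothness \cite{Evans,Bethuel,LWbook}.

We will also use that a compact set of finite $\mathcal{H}^{n-2}$-measure has
zero capacity \cite[Section 4.7]{EG}. That is, there are smooth functions
$0\leq\zeta_i\leq1$, equal to $1$ near the set and with supports shrinking to
it, such that $\zeta_i\to0$ in $W^{1,2}$. Consequently, a measure $\mu$ that
satisfies $\int\zeta^2d\mu\leq C\|\zeta\|_{W^{1,2}}^2$ for all test functions
$\zeta$ gives no mass to such a set.

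\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{Step 1: min-max.} Fix $k\geq0$ and let
\[
c_{k,\eps}=\inf_\gamma\max_{S^k}\E_\eps\circ\gamma,
\]
where $\gamma:S^k\to W^{1,2}(\mathcal{S})$ is odd and continuous. By
Lemma~\ref{lemSweep}, $c_{k,\eps}$ is bounded independently of $\eps$, so
$c_{k,\eps}<\E_\eps(0)$ for small $\eps$. The potential has bounded Hessian.
Thus $\E_\eps$ is $C^2$ and coercive, and its gradient and Hessian are compact
perturbations of an isomorphism. Theorem~\ref{thmMinmax} gives a critical
point $\psi_\eps$ at the level $c_{k,\eps}$, of Morse index at most $k$.

Let $\Lambda_1\leq\Lambda_2\leq\dots$ be the eigenvalues of $\nabla^*\nabla$.
By the Borsuk--Ulam theorem, the image of every $\gamma$ contains a section
$\psi$ orthogonal to the first $k$ eigensections. For this section
$\E_\eps(\psi)\geq(\Lambda_{k+1}+\kappa)\int|\psi|^2$, while
$\int(1-|\psi|)^2\leq C\eps^2\E_\eps(\psi)$. Hence
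\begin{equation}\label{levels}
\liminf_{\eps\to0}c_{k,\eps}\geq(\Lambda_{k+1}+\kappa)\vol M,
\qquad\text{and clearly}\qquad
c_{0,\eps}\leq\inf\E+\kappa\vol M.
\end{equation}

\emph{Step 2: convergence outside a small set.} Pass to a sequence $\eps\to0$
along which $\psi_\eps$ converges weakly in $W^{1,2}$ to a unit section $s$,
and $e_\eps$ converges to a measure $\mu$. The set
\[
Z=\{x:\mu(\bar B_r(x))\geq\eta r^{n-2}\text{ for all }r\leq r_0\}
\]
is closed, and it has finite $\mathcal{H}^{n-2}$-measure by the Vitali
covering lemma. By \eqref{epsreg}, on $M\setminus Z$ the section $s$ is
locally Lipschitz and $\psi_\eps\to s$ locally uniformly. Since
$\lambda_\eps\geq-\kappa$ and
$\int\lambda_\eps|\psi_\eps|^2=\int|\nabla\psi_\eps|^2$, the functions
$\lambda_\eps$ are bounded in $L^1_{\rm loc}(M\setminus Z)$. Testing
\eqref{GL} against a cutoff of $\psi_\eps-s$ now gives strong convergence in
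$W^{1,2}_{\rm loc}(M\setminus Z)$. Where $|\psi_\eps|\geq\frac12$ we have
\[
\lambda_\eps|\psi_\eps|^2=|\nabla\psi_\eps|^2-\tfrac12\Delta|\psi_\eps|^2,
\qquad
2\eps^{-2}G(|\psi_\eps|)=(\lambda_\eps+\kappa)|\psi_\eps|(1-|\psi_\eps|).
\]
So on $M\setminus Z$ we have $\lambda_\eps\to|\nabla s|^2$ and
$\eps^{-2}G(|\psi_\eps|)\to0$ as measures. In particular, $s$ solves
\eqref{coulomb} there and is smooth there.

\emph{Step 3: no energy concentrates on $Z$.} Any limit measure $\mu'$ of
$\eps^{-2}G(|\psi_\eps|)$ is supported on $Z$. By \eqref{mono}, the integral
$\int_0^{r_0}t^{1-n}\mu'(B_t(x))\,dt$ is finite, so
$r^{2-n}\mu'(B_r(x))\to0$ for every $x$. Since $\mathcal{H}^{n-2}(Z)<\infty$,
this gives $\mu'=0$. Testing \eqref{GL} against $(1-|\psi_\eps|^2)\psi_\eps$,
and using $\lambda_\eps\geq-\kappa$, we obtain
\[
\int\big|d|\psi_\eps|\big|^2\leq
2\int(1-|\psi_\eps|^2)\big(|\nabla\psi_\eps|^2+\kappa\big).
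\]
The right side tends to zero, because
$(1-|\psi_\eps|^2)|\nabla\psi_\eps|\leq C\eps^{-1}G(|\psi_\eps|)^{1/2}\to0$ in
$L^2$. Hence $\mu$ is the limit of
$|\psi_\eps|^2|\nabla\hat\psi_\eps|^2+\kappa$.

Suppose that $\psi=\psi_\eps$ is stable on a ball $B$, and let
$\zeta\in C_c^\infty(B)$. On fields $w\perp\psi$, the second variation is a
positive multiple of $\int|\nabla w|^2-\lambda|w|^2$. Let $\Pi$ be the
projection onto $\psi^\perp$, and consider the Lipschitz fields
$w_c=\zeta|\psi|\Pi c$, where $c$ runs through a smooth orthonormal frame of
$\mathcal{S}$ over $\bar B$. We have $|\Pi|^2=7$ and
$|\nabla\Pi|^2=2|\nabla\hat\psi|^2$, and $\Pi$ is orthogonal to $\nabla\Pi$
and to the skew-symmetric connection matrices. Therefore
\[
\sum_c|\nabla w_c|^2\leq7\big|d(\zeta|\psi|)\big|^2
+3\zeta^2|\psi|^2|\nabla\hat\psi|^2+C\zeta^2.
\]
On the other hand, by \eqref{GL},
\[
\sum_c\int\lambda|w_c|^2=7\int\lambda\zeta^2|\psi|^2
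=7\int\Big(\zeta^2|\nabla\psi|^2+2\zeta|\psi|\la d\zeta,d|\psi|\ra\Big).
\]
Stability thus implies
\begin{equation}\label{hardy}
4\int\zeta^2|\psi|^2|\nabla\hat\psi|^2\leq\int\big(7|d\zeta|^2+C\zeta^2\big).
\end{equation}

After a diagonal argument, on each ball of a countable base the sections
$\psi_\eps$ are either eventually stable or eventually unstable. The index
bound excludes $k+1$ disjoint balls of the second kind. So all but at most $k$
points lie in a ball of the first kind. In such a ball $\mu$ gives no mass to
$Z$, by \eqref{hardy} and the capacity property. By \eqref{mono}, $\mu$ has no
atoms. Hence $\mu(Z)=0$.

It follows that $\psi_\eps\to s$ strongly in $W^{1,2}$, and that
$\E(s)+\kappa\vol M=\lim c_{k,\eps}$. Put $s_k=s$. By \eqref{levels}, $s_0$
minimizes $\E$ and $\E(s_k)\geq\Lambda_{k+1}\vol M\to\infty$. The
stress-energy tensors of $\tilde\psi_\eps$ are divergence-free and converge in
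$L^1$, and \eqref{coulomb} extends weakly across $Z$ by the capacity property.
So $\tilde s$ is a stationary harmonic map.

\emph{Step 4: local stability.} Let $I(w)=\int|\nabla w|^2-|\nabla s|^2|w|^2$.
If $w\perp s$ is smooth with compact support in $M\setminus Z$, let $w_\eps$
be its projection to $\psi_\eps^\perp$. By Step 2,
$\int|\nabla w_\eps|^2-\lambda_\eps|w_\eps|^2\to I(w)$. So there cannot be
$k+1$ such fields with disjoint supports and $I<0$. Hence each $p\in M$ has a
ball $B$ around it such that $I\geq0$ on fields supported in
$B\setminus(Z\cup\{p\})$. Multiplying by the cutoffs $1-\zeta_i$ extends this
to all bounded $W^{1,2}$ fields $w\perp s$ with compact support in $B$. In
particular, \eqref{hardy} holds on $B$ with $\psi=s$.

\emph{Step 5: regularity.} Use normal coordinates and a radial gauge at $p$,
and let $r_j\to0$. By \eqref{mono} and \eqref{epsreg}, a subsequence of
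$s(r_j\,\cdot)$ converges weakly in $W^{1,2}_{\rm loc}(\R^n)$ to a map $\phi$,
and smoothly outside a closed set of locally finite
$\mathcal{H}^{n-2}$-measure. By \eqref{hardy}, rescaled, and the capacity
property, no energy concentrates on that set. So the convergence is strong.
The corresponding tangent map of $\tilde s$ is $\phi$, extended to be constant
in the fiber directions. As a strong blow-up limit of a stationary map, it is
stationary and homogeneous of degree zero, and hence so is $\phi$. Stability
passes to $\phi$ where the convergence is smooth, and then everywhere by the
cutoff argument of Step 4.

If $n\leq6$, Theorem~\ref{thmReg} shows that $\phi$ is smooth, hence constant.
Then $s$ is smooth near $p$ by \eqref{epsreg}.

If $n=7$, the singular set of $\phi$ is a cone of dimension zero, so $\phi$ is
smooth away from the origin. Suppose there were points $x_j\to p$,
$x_j\neq p$, at which either $s$ is singular or
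$|x_j||\nabla s(x_j)|\to\infty$. Take $r_j=|x_j|$. Strong convergence and
\eqref{epsreg} give smoothness and a uniform gradient bound for
$s(r_j\,\cdot)$ near the unit sphere, which is a contradiction. Since $M$ is
compact, $s$ is conical.
\end{proof}

\section{$G_2$-manifolds}\label{secG2}

Let $(M,g)$ be a closed spin $7$-manifold, with real spinor bundle
$\mathcal{S}$, Dirac operator $D$ and scalar curvature $R$. A unit spinor $s$
defines a $G_2$-structure, which determines $s$ up to sign, and the torsion is
given by $\nabla_is=T_{ij}e_j\cdot s$. For $u\in C^\infty(M)$ we identify the
spinor bundle of $g_u=e^{2u}g$ isometrically with $\mathcal{S}$. Its
connection is then \cite{LM}
\begin{equation}\label{confconn}
\nabla^u_is=\nabla_is-\tfrac12e_i\cdot\nabla u\cdot s-\tfrac12u_is.
\end{equation}
Write $\E^u$ for the energy of the metric $g_u$, and call a Coulomb section
for $g_u$ a \emph{solution for $u$}. All other quantities, including $T$, are
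taken with respect to the fixed metric $g$.

We say that $s$ is of \emph{vector type} if $T=T_7$ wherever $s$ is smooth,
that is, if $P_sT\equiv0$. By \eqref{confconn} this condition is conformally
invariant. By Lemma~\ref{lemP}, $q(s,T)=6|\nabla s|^2-|Ds|^2$. For a function
$f$ put
\[
Y_s(f)=f_i\,(P_sT)_{ij}\,e_j\cdot s
=f_i\big(6\nabla_is+e_i\cdot Ds-\la e_i\cdot Ds,s\ra s\big).
\]
If $Q$ is a function of $(s,T)$ and $w\perp s$ is a smooth field, we write
$\dot Q(w)$ for the pointwise derivative of $Q$ along the path
$(s+tw)/|s+tw|$ at $t=0$.

\begin{lemma}\label{lemConf}
A unit spinor is a solution for $u$ if and only if
\begin{equation}\label{tau}
\tau_u(s):=\Delta s+|\nabla s|^2s+Y_s(u)=0.
\end{equation}
If $s$ is a solution, $w\perp s$, and $f$ has compact support in the set where
$s$ and $w$ are smooth, then
\begin{equation}\label{pairing}
\int e^{5u}f\,\dot q(w)=-2\int e^{5u}\la Y_s(f),w\ra.
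\end{equation}
For fixed $u$, all conical sections of vector type have the same energy
$\E^u$.
\end{lemma}

\begin{proof}
The vector in \eqref{decomp} is $V_i=\la Ds,e_i\cdot s\ra$. The Lichnerowicz
formula $D^2=-\Delta+R/4$ gives $\Div V=|Ds|^2-|\nabla s|^2-R/4$. By
\eqref{confconn}, the integrand of $\E^u$ with respect to the volume form of
$g$ is
\[
e^{5u}\big(|\nabla s|^2+\la V,\nabla u\ra+\tfrac32|du|^2\big)
=\tfrac15e^{5u}\big(q+\tfrac14R+\tfrac{15}{2}|du|^2\big)
+\tfrac15\Div(e^{5u}V).
\]
For a conical section the divergence integrates to zero. This proves the last
assertion, since $q=0$ for vector type. It also shows that solutions are the
critical points of $\int e^{5u}q$. Now
\[
\dot q(w)=2\la6\nabla_is+e_i\cdot Ds,\nabla_iw\ra,\qquad
\nabla_i(6\nabla_is+e_i\cdot Ds)=5\Delta s+\tfrac14Rs.
\]
Whenever $fw$ has compact support, integration by parts therefore gives
\[
\int e^{5u}f\,\dot q(w)=-2\int e^{5u}\la5f\tau_u(s)+Y_s(f),w\ra.
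\]
Both \eqref{tau} and \eqref{pairing} follow.
\end{proof}

At a solution $s$, let $-J$ be the linearization of $\tau_u$ on fields
$w\perp s$. The operator $J$ is elliptic and formally self-adjoint for the
measure $e^{5u}\vol_g$. Solutions of $Jw=0$ are called \emph{Jacobi fields}.
By \eqref{pairing}, a Jacobi field that is not detected by conformal
variations satisfies the extra equation $\dot q(w)=0$. The next lemma shows
that this overdetermined system puts infinitely many conditions on $u$.

\begin{lemma}\label{lemJet}
There is a set $\mathcal{N}\subset C^\infty(M)$ of infinite codimension with
the following property. Let $u\notin\mathcal{N}$, and let $s_1,\dots,s_k$ be
smooth solutions for $u$ on an open set $\Omega$, with Jacobi fields
$w_\alpha$ such that $\sum_\alpha\dot q(w_\alpha)=0$ on $\Omega$. Then
$w_\alpha$ vanishes at every point where $P_{s_\alpha}T_\alpha\neq0$ and the
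values of $s_1,\dots,s_k$ are distinct up to sign.
\end{lemma}

\begin{proof}
Fix a finite atlas, with an orthonormal frame and a corresponding
trivialization of $\mathcal{S}$ over each chart. Let $(x_1,x')$ be coordinates
obtained from one of the charts by a rational linear change. Put
$\theta_i=dx_1(e_i)$ and $h_{ij}=\theta_i\theta_j/|\theta|^2$. In this proof,
dots denote fixed smooth functions of $x$, of $\partial_{x'}u$, of the
$1$-jets of the spinor fields involved, and of the $x'$-derivatives of these
$1$-jets. For every unit spinor field $s$,
\[
\tau_u(s)=|\theta|^2\partial_1^2s
+(\partial_1u)\,\theta_i(P_sT)_{ij}e_j\cdot s+\cdots,\qquad
\partial_1T_{ij}=\theta_i\la\partial_1^2s,e_j\cdot s\ra+\cdots.
\]
Eliminating $\partial_1^2s$, we get for every polynomial $Q(s,T)$ an identity
\[
\partial_1Q+(\partial_1u)\,X_hQ=\la B,\tau_u(s)\ra+\cdots,
\]
where $B$ depends on $x$ and the $1$-jet of $s$. Linearize it at $s_\alpha$ in
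the direction $w_\alpha$. The term containing $\tau_u$ drops out. Writing
$K_Q=\sum_\alpha\dot Q(w_\alpha)$, we obtain
\begin{equation}\label{prolong}
\partial_1K_Q+(\partial_1u)\,K_{X_hQ}=\cdots.
\end{equation}

Suppose that
\begin{equation}\label{bad}
K_Q=0\text{ near }x_0,\qquad K_{X_hQ}(x_0)\neq0.
\end{equation}
Then \eqref{prolong} can be solved for $\partial_1u$ near $x_0$. The equations
for $s_\alpha$ and $w_\alpha$ can be solved for $\partial_1^2s_\alpha$ and
$\partial_1^2w_\alpha$. So the collection $\mathbf{y}$, consisting of $u$ and
the $1$-jets of all $s_\alpha,w_\alpha$, satisfies a system
\[
\partial_1\mathbf{y}=\mathbf{F}(x,\mathbf{y},\partial_{x'}\mathbf{y}).
\]
Here $\mathbf{F}$ is smooth on an open set, and depends only on $g$, $k$, $Q$,
the frame and the coordinates. By repeated differentiation, the $\ell$-jet of
$u$ at $x_0$ is a fixed smooth function of the $\ell$-jet of the restriction
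of $\mathbf{y}$ to the hypersurface $x_1=\text{const}$ through $x_0$. The
latter jet has $O(\ell^6)$ components, while the former has
$\binom{\ell+7}{7}$. Letting $\ell\to\infty$ and using Remark~\ref{remJet}, we
see that the functions $u$ for which \eqref{bad} can occur form a set of
infinite codimension.

Let $\mathcal{N}$ be the union of these sets over all $k$, all the coordinate
systems above, all $x_0$ in a countable dense subset of $M$, and all $Q$ of
the form $X_{h_1}\cdots X_{h_l}q$ with rational symmetric matrices $h_i$. This
is a countable union.

Let $u\notin\mathcal{N}$, and suppose that $K_Q=0$ on the part of $\Omega$ in
a chart, for one of these $Q$. By continuity, $K_{X_hQ}$ vanishes there for
every $h$ of the form $\theta\otimes\theta$, and hence for every symmetric
$h$. Starting from $K_q=0$, we get $K_Q=0$ for all $Q\in\mathcal{O}$. Now
apply Lemma~\ref{lemSep} at each point.
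\end{proof}

We turn to conical solutions. Let $\rho$ be a smooth positive function on
$M\setminus\Sigma(s)$ that equals the distance to $\Sigma(s)$ near
$\Sigma(s)$. Let $W^{l}_\beta$ be the space of sections over
$M\setminus\Sigma(s)$ with finite norm
\[
\|w\|^2_{W^l_\beta}=\sum_{i\leq l}\int\rho^{2(i-\beta)-7}|\nabla^iw|^2.
\]

\begin{lemma}\label{lemIndex}
Let $s$ be a conical solution for $u$. At each point of $\Sigma(s)$, the
rescalings of $s$ converge smoothly to the homogeneous extension of a
nonconstant harmonic map $S^6\to S^7$. For all $\beta<0$ close enough to $0$,
the operator $J:W^2_\beta(s^\perp)\to W^0_{\beta-2}(s^\perp)$ is Fredholm, of
index at most $-8|\Sigma(s)|$.
\end{lemma}

\begin{proof}
Elliptic estimates on rescaled annuli bound $\rho^l|\nabla^ls|$ for all $l$. So
Lemma~\ref{lemTangent} applies in normal coordinates at each $p\in\Sigma(s)$
and gives a limit $\phi_p$. The lift of $s$ for the metric $g_u$ is a
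stationary harmonic map, since cutting off a variation at distance $r$ from
$\Sigma(s)$ produces an error $O(r^4)$. If $\phi_p$ were constant, then
\eqref{epsreg} would make $s$ smooth at $p$. So $\phi_p$ is nonconstant.

Near $p$, identify $s^\perp$ with $\phi_p^\perp$ by orthogonal projection, and
put $t=-\log\rho$. The coefficients of $\rho^2J$ then converge smoothly to
those of $-\partial_t^2+5\partial_t+J_{\phi_p}$, so Theorem~\ref{thmLM}
applies. The roots with real part in $(-5,0)$ come from the negative
eigenvalues of the $J_{\phi_p}$, two from each. Let $\nu$ be the total number
of these eigenvalues. If $\beta<0$ is close to $0$, all these roots have real
part in $(-5-\beta,\beta)$. Hence $\ind_{-5-\beta}J-\ind_\beta J=2\nu$.

The dual of $W^0_{\beta-2}$ is $W^0_{-5-\beta}$, and $J$ is formally
self-adjoint. So the cokernel at either of the two weights is the kernel at
the other, and $\ind_{-5-\beta}J=-\ind_\beta J$. Thus $\ind_\beta J=-\nu$, and
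$\nu\geq8|\Sigma(s)|$ by Lemma~\ref{lemLink}.
\end{proof}

Call a tuple $s_1,\dots,s_k$ of conical solutions for $u$ \emph{admissible} if
its members are distinct up to sign and none of them is of vector type.

\begin{lemma}\label{lemOnto}
Let $u\notin\mathcal{N}$, let $s_1,\dots,s_k$ be admissible, and let $\beta$ be
as in Lemma~\ref{lemIndex} for all of them. There is a finite-dimensional
space $F\subset C^\infty(M)$ such that the map
\[
F\oplus\bigoplus_\alpha W^2_\beta(s_\alpha^\perp)\longrightarrow
\bigoplus_\alpha W^0_{\beta-2}(s_\alpha^\perp),\qquad
(f,(w_\alpha))\longmapsto\big(Y_{s_\alpha}(f)-J_\alpha w_\alpha\big)
\]
is surjective.
\end{lemma}

\begin{proof}
The cokernel of $\bigoplus J_\alpha$ is a finite-dimensional space of tuples
$(w_\alpha)$ of Jacobi fields. It is enough to show that such a tuple vanishes
if $\sum_\alpha\int e^{5u}\la Y_{s_\alpha}(f),w_\alpha\ra=0$ for all
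$f\in C^\infty(M)$. By \eqref{pairing}, this condition gives
$\sum_\alpha\dot q(w_\alpha)=0$ on the connected open set
$\Omega=M\setminus\bigcup\Sigma(s_\alpha)$.

The fields $s_\alpha\pm s_{\alpha'}$ and $w_\alpha$ locally satisfy
inequalities of the form $|\Delta v|\leq C(|v|+|\nabla v|)$, so they have the
unique continuation property \cite{Aron}. Hence the values of the $s_\alpha$
are distinct up to sign on an open dense subset of $\Omega$. This subset meets
the nonempty open set where $P_{s_\alpha}T_\alpha\neq0$. By
Lemma~\ref{lemJet}, $w_\alpha$ vanishes on a nonempty open set, and therefore
everywhere.
\end{proof}

We can now count singular points. The following theorem applies to all conical
solutions, whether or not they are stable.

\begin{theorem}\label{thmCodim}
For $m\geq1$, let $\mathcal{B}_m$ be the set of $u\in C^\infty(M)$ that have an
admissible tuple with $\sum_\alpha|\Sigma(s_\alpha)|\geq m$. Then
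$\mathcal{B}_m$ has codimension at least $m$.
\end{theorem}

\begin{proof}
We may discard $\mathcal{N}$ and decompose $\mathcal{B}_m$ into countably many
parts. So fix $k$ and the numbers $m_\alpha=|\Sigma(s_\alpha)|$. Increasing $m$
if necessary, assume $m=\sum m_\alpha$. List the singular points as
$\mathbf{p}\in\prod_\alpha M^{m_\alpha}$. We may also assume that $\mathbf{p}$
lies in a small coordinate ball $U\subset\R^{7m}$ around a configuration
$\mathbf{p}^0$.

For each $\alpha$, choose diffeomorphisms of $M$ that depend smoothly on
$\mathbf{p}\in U$ and take $\mathbf{p}^0_\alpha$ to $\mathbf{p}_\alpha$. Cover
them by a smooth family of isometries of the bundle $\mathcal{S}$, and let
$\sigma_\alpha$ be the pullback of $s_\alpha$. Its singular set is now
$\mathbf{p}^0_\alpha$. Let $\mathcal{C}_\alpha$ be the Banach space of $C^2$
sections of $\mathcal{S}$ over $M\setminus\mathbf{p}^0_\alpha$ whose rescalings
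at each puncture converge in $C^2(\{1\leq|x|\leq2\})$, with the norm
$\sum_{i\leq2}\sup\rho^i|\nabla^i\sigma|$. The convergence requirement makes
this space separable. We have $\sigma_\alpha\in\mathcal{C}_\alpha$ by
Lemma~\ref{lemIndex}.

Thus the data $z=(u,\mathbf{p},(\sigma_\alpha))$ form a subset $\mathcal{Z}$ of
the separable metric space $C^3(M)\times U\times\prod\mathcal{C}_\alpha$. By
the Lindel\"of property, it suffices to show that each $z\in\mathcal{Z}$ has a
neighborhood in $\mathcal{Z}$ whose projection to $C^\infty(M)$ has
codimension at least $m$.

Fix $z$, and take $\beta$ and $F$ from Lemma~\ref{lemOnto}. Write the
pullbacks of the equations \eqref{tau} as
$\mathcal{F}(u,\mathbf{p},\sigma)=0$, using the same formulas when
$|\sigma_\alpha|\neq1$. Each component of $\mathcal{F}$ is a linear second
order operator applied to $\sigma_\alpha$, plus a polynomial in $\sigma_\alpha$
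and $\nabla\sigma_\alpha$ that is at most quadratic in $\nabla\sigma_\alpha$.
The coefficients are $C^1$ functions of $(u,\mathbf{p})\in C^3(M)\times U$
with values in $C^0$. Since $\beta<0$, we have
$\mathcal{C}_\alpha\subset W^2_\beta$, and sections of size $O(\rho^{-2})$ lie
in $W^0_{\beta-2}$. It follows that $\mathcal{F}$ is $C^1$, and that its
differential extends to a bounded operator
\[
d\mathcal{F}:C^3(M)\oplus\R^{7m}\oplus\bigoplus_\alpha W^2_\beta(\mathcal{S})
\longrightarrow\bigoplus_\alpha W^0_{\beta-2}(\mathcal{S}),
\]
which depends continuously, in operator norm, on the point of
$C^3(M)\times U\times\prod\mathcal{C}_\alpha$. In the rest of the proof,
unlabelled norms are those of the two displayed spaces.

Let $\Pi$ denote pointwise projection onto the bundles $\sigma_\alpha^\perp$ of
the fixed point $z$. Let $L$ be the restriction of $\Pi\,d\mathcal{F}_z$ to
variations of $\sigma_\alpha$ in $\sigma_\alpha^\perp$. Given $\eta>0$, take
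$z',z''\in\mathcal{Z}$ in a sufficiently small neighborhood of $z$.
Integrating $d\mathcal{F}$ along the segment between them gives
$\|d\mathcal{F}_z(z'-z'')\|\leq\eta\|z'-z''\|$. As $\sigma'_\alpha$ and
$\sigma''_\alpha$ have unit length,
\[
2\la\sigma'_\alpha-\sigma''_\alpha,\sigma_\alpha\ra=
\la\sigma'_\alpha-\sigma''_\alpha,\,
2\sigma_\alpha-\sigma'_\alpha-\sigma''_\alpha\ra,
\]
so the part of $\sigma'-\sigma''$ removed by $\Pi$ also has norm at most
$\eta\|z'-z''\|$. Hence
\begin{equation}\label{almost}
\|L\xi\|\leq C\eta\|\xi\|,\qquad
\xi=\big(u'-u'',\ \mathbf{p}'-\mathbf{p}'',\ \Pi(\sigma'-\sigma'')\big).
\end{equation}

Let $X_0$ be the $L^2$-orthogonal complement of $F$ in $C^\infty(M)$, and write
$u'=v'+f'$ with $v'\in X_0$ and $f'\in F$. Let $L_0$ be the restriction of $L$
to variations of $u$ in $F$. By Lemmas~\ref{lemOnto} and~\ref{lemIndex}, $L_0$
is surjective, and its kernel has dimension
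\[
l=\dim F+7m+\sum_\alpha\ind J_\alpha\leq\dim F-m.
\]
Choose a bounded linear map $\Theta$ to $\R^l$ that is injective on this
kernel. Then $\|\xi_0\|\leq C(\|L_0\xi_0\|+|\Theta\xi_0|)$ on the domain of
$L_0$. Put $y'=\Theta(f',\mathbf{p}',\Pi\sigma')$, and use the same notation
for $z''$. For small $\eta$, this estimate and \eqref{almost} give
\[
|f'-f''|\leq C\big(\|v'-v''\|_{C^3}+|y'-y''|\big).
\]
So $f'=\Phi(v',y')$ for a Lipschitz map $\Phi$ from a subset of
$X_0\times\R^l$ to $F$. Since $F$ is finite-dimensional, $\Phi$ extends to a
Lipschitz map on all of $X_0\times\R^l$. This is the form required by
Definition~\ref{defCodim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmCodim}, the set $\mathcal{B}=\bigcap_m\mathcal{B}_m$ has
infinite codimension. If $u\notin\mathcal{B}$, then only finitely many conical
solutions for $u$ are singular and not of vector type. By Lemma~\ref{lemConf},
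those of vector type all have the same energy. So every conical solution of
sufficiently large energy is smooth and not of vector type.
Theorem~\ref{thmA}, applied to the Levi-Civita connection of $g_u$, gives
conical solutions of arbitrarily large energy. This proves part 1.

For part 2, we first show that for $u$ outside a meagre set, no smooth solution
that is not of vector type has a nonzero Jacobi field. Let $s$ be such a
solution for some $u\notin\mathcal{N}$. Take $F$ from Lemma~\ref{lemOnto}, and
$X_0$ as above. By the implicit function theorem, the pairs $(u',s')$ near
$(u,s)$ in $C^3\times C^{2,1/2}$ with $\tau_{u'}(s')=0$ form a smooth Banach
manifold. It has coordinates $(v,y)$, with $v$ in the $C^3$-closure of $X_0$
and $y\in\R^{\dim F}$, in which $u'=v+\Phi(v,y)$ for a smooth $F$-valued map
$\Phi$. If $s'$ has a nonzero Jacobi field, then $\partial_y\Phi$ is singular.
Restrict $v$ and $y$ to small closed balls. The smooth functions $u'$ that
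come from points where $\partial_y\Phi$ is singular then form a closed set. By
Sard's theorem it meets each affine space $v+F$ in a null set, so it is
nowhere dense. Countably many such neighborhoods cover all the pairs $(u,s)$,
and $\mathcal{N}$ is meagre by Lemma~\ref{lemFamilies}. This proves the claim.

Together with part 1, the claim shows that a dense set of metrics in every
conformal class has infinitely many smooth solutions with invertible Jacobi
operator. By the implicit function theorem, any $k$ of the corresponding
$G_2$-structures persist, and remain distinct, under all sufficiently small
changes of the metric. This proves part 2.
\end{proof}

\begin{remark}
By Theorem~\ref{thmCodim} and Lemma~\ref{lemFamilies}, in a generic
$d$-parameter family of conformal metrics, every member has at most $d$
singular points in total, counted over all its conical solutions that are not
of vector type, up to sign. Vector type has to be excluded here. Under
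stereographic projection, a parallel spinor on $\R^7$ becomes a conical section
on $S^7$ with one singular point. By \eqref{tau}, it is a solution for every
metric in the round conformal class.
\end{remark}

\appendix

\section{Appendix}

\begin{definition}\label{defCodim}
A subset of $C^\infty(M)$ has \emph{codimension at least $m$} if it is covered
by countably many sets of the form
\[
\{v+\Phi(v,y):v\in X_0,\ y\in\R^l\}.
\]
Here $C^\infty(M)=X_0\oplus F$ with $X_0$ closed and $F$ finite-dimensional,
$l\leq\dim F-m$, and $\Phi:X_0\times\R^l\to F$ is Lipschitz for the $C^3$ norm
on $X_0$. The subset has \emph{infinite codimension} if this holds for every
$m$.
\end{definition}

\begin{remark}\label{remJet}
Both properties are preserved by countable unions. Suppose that the
$\ell$-jets at $x_0$ of the functions in a set lie in the image of a smooth map
defined on an open subset of $\R^l$. Then the set has codimension at least
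$\binom{\ell+n}{n}-l$. Indeed, take $X_0$ to consist of the functions with
vanishing $\ell$-jet at $x_0$, and cover the open subset by countably many
compact balls.
\end{remark}

\begin{lemma}\label{lemFamilies}
Let $d\geq0$, and suppose $\mathcal{B}\subset C^\infty(M)$ has codimension at
least $d+1$. Then the families $(u_t)\in C^\infty([0,1]^d\times M)$ with
$u_t\in\mathcal{B}$ for some $t$ form a meagre set.
\end{lemma}

\begin{proof}
Consider one of the sets in Definition~\ref{defCodim}, with $y$ restricted to
a compact ball. The families that meet it form a closed set. Given any family,
write $u_t=v_t+f_t$ with $v_t\in X_0$ and $f_t\in F$. For $f\in F$, the family
$u_t+f$ meets the set only if $f=\Phi(v_t,y)-f_t$ for some $(t,y)$. The right
side is a Lipschitz function of $d+l<\dim F$ variables, so its image is a null
set. Hence the closed set has empty interior.
\end{proof}

\begin{theorem}[{\cite{LS}, \cite[Chapter 10]{Ghou}}]\label{thmMinmax}
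Let $E$ be an even $C^2$ functional on a Hilbert space $H$. Suppose that $E$ is
bounded below, satisfies the Palais--Smale condition, and has Fredholm Hessian
at its critical points. Let $c=\inf_\gamma\max E\circ\gamma$, where
$\gamma:S^k\to H$ runs over the odd continuous maps. If $c<E(0)$, then $E$ has
a critical point at the level $c$ with Morse index at most $k$.
\end{theorem}

\begin{theorem}[Lockhart--McOwen \cite{LMc}]\label{thmLM}
Let $\Sigma$ be a finite subset of a closed $7$-manifold $M$, and let $J$ be a
second order elliptic operator on a vector bundle over $M\setminus\Sigma$.
Suppose that at each $p\in\Sigma$, as $t=-\log\rho\to\infty$, the coefficients
of $\rho^2J$ converge with all derivatives to those of
$-\partial_t^2+5\partial_t+J_p$, where $J_p$ is a self-adjoint operator of
Laplace type on $S^6$. To each eigenvalue $\lambda$ of each $J_p$, counted with
multiplicity, assign the two roots of $\gamma(\gamma+5)=\lambda$. If no root
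has real part $\beta$, then $J:W^2_\beta\to W^0_{\beta-2}$ is Fredholm. For two
such weights $\beta'<\beta$, the difference $\ind_{\beta'}J-\ind_\beta J$ is
the number of roots with real part in $(\beta',\beta)$, counted with
multiplicity.
\end{theorem}

\end{document}
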